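# A sharp threshold for the optimality of Shannon strategies on multiple-access channels with distributed causal state information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miretti, Kobayashi, Gesbert and de Kerret proved that Shannon strategies achieve the common-message capacity of a multiple-access channel with distributed causal state information. Equivalently, these strategies maximize $\mu_0R_0+\mu_1R_1+\mu_2R_2$ whenever $\mu_0\ge\max(\mu_1,\mu_2)$. In the same generality, we prove that $\mu_0\ge\eta\max(\mu_1,\mu_2)$ suffices, where $\eta\le1$ is a contraction coefficient of the channel. This threshold is best possible. For every channel with $\eta<1$, we deduce the least common rate at which the sum capacity is attained. A refinement gives the entire capacity region on an open set of channels and state laws. We also determine the exact worst-case number of data streams in their Gaussian MIMO theorem.

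## 1. Setting and previous results

We use the model of [1]. Alphabets are finite, and the tuples $(S,S_1,S_2,S_R)$ are i.i.d. over time. The channel is $p(y|x_1,x_2,s)$. At time $i$, encoder $k$ knows a common message $W_0$, a private message $W_k$, and $S_k^i$. The receiver sees $(Y^n,S_R^n)$. Feasible average input-cost constraints are allowed. Let $\mathscr C$ be the capacity region, and write
$$A=(S_1,S_2),\qquad B=S_R,\qquad W=(W_0,W_1,W_2).$$

A *Shannon strategy* is a map $t_k:\mathcal S_k\to\mathcal X_k$. A pair $t=(t_1,t_2)$ induces the law
$$P_t(a,b,y)=\sum_s p(s,a,b)\,p\big(y\,|\,t_1(s_1),t_2(s_2),s\big).$$
Let $\mathscr S$ be the set of $R\in\mathbb R_+^3$ such that, for some law $p(u)p(t_1|u)p(t_2|u)P_t(a,b,y)$ meeting the cost constraints,
$$
\begin{aligned}
R_1&\le I_1:=I(T_1;Y|T_2,U,B), & R_1+R_2&\le I_{12}:=I(T;Y|U,B),\\
R_2&\le I_2:=I(T_2;Y|T_1,U,B), & R_0+R_1+R_2&\le I_0:=I(T;Y|B).
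\end{aligned}\tag{1}
$$
The Slepian–Wolf coding theorem [2] gives $\mathscr S\subseteq\mathscr C$ [1, Lemma 1]. Both sets are compact, convex and closed downwards in $\mathbb R_+^3$. They are therefore determined by their support functions
$$h_{\mathscr C}(\mu)=\max_{R\in\mathscr C}\mu\cdot R,\qquad h_{\mathscr S}(\mu)=\max_{R\in\mathscr S}\mu\cdot R\qquad(\mu\in\mathbb R_+^3).$$

Lapidoth and Steinberg [3] showed that $\mathscr S\ne\mathscr C$ in general. For general channel laws, the best previous results I know give $h_{\mathscr C}(\mu)=h_{\mathscr S}(\mu)$ in the following cases.

| Assumption on the states | Weights | Source |
|---|---|---|
| none | $\mu_0\ge\max(\mu_1,\mu_2)$ | [1, Theorem 1] |
| $A$ is a function of $B$ | all | [1, Theorem 2], extending [4] |
| $S_1-B-S_2$ is a Markov chain | $\mu_1=\mu_2$ | [1, Proposition 1], extending [5, 6] |
| $S_2$ is constant | $\mu_2\le\mu_0$ | [6, 7] |

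The first row is the main theorem of [1]: the common-message capacity and the sum capacity both equal $C_0=\max I_0$.

Further capacity results concern special channels, such as modulo-additive ones [6, 8, 9]. Lapidoth and Ni [10] recently solved a variant in which the receiver must also recover the states. They record that the problem without this requirement remains open.

Zaidi and Shamai [11] give outer bounds for a strictly causal common state and $R_2=0$. The arXiv version of [11] also asserts that Shannon strategies are optimal for a *causal* common state and $R_2=0$. The example in Section 6 is of this type and shows that the assertion fails in that generality. We do not use it.

## 2. New results

Let $\eta$ be the least nonnegative constant such that
$$I(V;Y|B)\le\eta\, I(V;A|B)\tag{2}$$
under $P_t(a,b,y)p(v|a)$, for every $t$ and every kernel $p(v|a)$.

A *genie* is a finite kernel $p(g|a,b)$ under which $S_1-(G,B)-S_2$ is a Markov chain. For example, $G=A$ is a genie. Given a genie, let $\gamma$ be the least nonnegative constant such that
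$$I(V;G|B)\le\gamma\, I(V;A|B)\tag{3}$$
under $p(a,b)p(g|a,b)p(v|a)$, for every $p(v|a)$. Data processing gives $\eta,\gamma\le1$.

**Theorem 1.** *Fix any channel, state law, cost constraints and genie. For $\mu\in\mathbb R_+^3$, put $m=\max(\mu_0,\mu_1,\mu_2)$ and $m'=\max(\mu_0,\min(\mu_1,\mu_2))$. Then $h_{\mathscr C}(\mu)=h_{\mathscr S}(\mu)$ whenever*
$$\gamma\mu_0+(1-\gamma)m'\ \ge\ \eta\, m.\tag{4}$$
*In particular, equality holds whenever*
$$\mu_0\ \ge\ \eta\max(\mu_1,\mu_2).\tag{5}$$

The first three rows of the table are the cases $\eta\le1$, $\eta=0$ and $\gamma=0$, respectively. The proof also recovers the fourth row. Condition (5) cannot be weakened in terms of $\eta$ alone.

**Theorem 2.** *Let $0<\lambda\le1$, and let $\mu\in\mathbb R_+^3$ satisfy $\mu_0<\lambda\max(\mu_1,\mu_2)$. There is a channel with $\eta\le\lambda$ and $h_{\mathscr C}(\mu)>h_{\mathscr S}(\mu)$.*

The coefficients have simple explicit bounds. Define
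$$\alpha=\sum_y\min_{x_1,x_2,s}p(y|x_1,x_2,s).$$
When $p(a,b)>0$ everywhere, also define
$$\rho(a,b)=\frac{p(s_1,s_2|b)}{p(s_1|b)p(s_2|b)},\qquad \sigma=\frac{\min\rho}{\max\rho}.$$

**Lemma 3.**

1. *$\eta\le1-\alpha$. In particular, $\eta<1$ for every strictly positive channel.*
2. *If $p(a,b)>0$ everywhere, some genie has $\gamma\le1-\sigma$.*
3. *If the support of each $P_t(a,y|b)$ is a connected bipartite graph, then $\eta<1$.*

The conclusion of [1] asks for the least common rate at which Shannon strategies achieve the sum capacity. When $\eta<1$, we determine this minimum over all codes.

**Corollary 4 (minimum cooperation).** *If $\eta<1$, then $\mathscr C$ and $\mathscr S$ have the same intersection with the plane $R_0+R_1+R_2=C_0$. The least $R_0$ on this face is*
$$\min\{I(U;Y|B):\ I(T;Y|B)=C_0\},$$
*where the minimum is over the laws in (1).*

**Corollary 5 (private messages).** *If $\gamma+\eta\le1$, in particular if $\alpha+\sigma\ge1$, then $h_{\mathscr C}(\mu)=h_{\mathscr S}(\mu)$ whenever $\mu_1=\mu_2$. Without costs, the sum capacity with no common message is then*
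$$\max_{p(t_1)p(t_2)}I(T_1,T_2;Y|B).$$

For example, let $S$ be a uniform bit that the encoders observe through independent binary symmetric channels with crossover probability $1/4$. Let $B$ be constant. Then $\sigma=3/5$, so Corollary 5 covers every binary-output channel with transition probabilities in $[1/5,4/5]$.

For the next result, assume that there are no costs, that $|\mathcal X_k|\ge2$, and that $p(a,b)$ and the channel are strictly positive. Let $K_t$ be the law of $(B,Y)$ under $P_t$. Each $t_2$ defines a single-user channel $t_1\mapsto K_t$. Let $t_2^*$ maximize its capacity, with value $C_1$ and capacity-achieving output law $Q_1$. Let $C_1'$ be the largest such capacity over $t_2\ne t_2^*$. If $C_1'<C_1$, put
$$\lambda_1=\frac{C_1-C_1'}{\max_tD(K_t\|Q_1)}\in(0,1].$$
Define $C_2,C_2',\lambda_2$ symmetrically.

**Corollary 6 (the whole region).** *Suppose $C_k'<C_k$ for $k=1,2$. If $\eta\le(1-\gamma)\min(\lambda_1,\lambda_2)$, then $\mathscr C=\mathscr S$. In particular:*

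1. *Every such channel satisfies $\mathscr C=\mathscr S$ once its output is independently erased with probability at least $1-\sigma\min(\lambda_1,\lambda_2)$.*
2. *The equality $\mathscr C=\mathscr S$ holds on a nonempty open set of pairs consisting of a state law and a channel.*

The second part of [1] shows that $|\mathcal S_1|+|\mathcal S_2|-1$ Gaussian streams suffice for two single-antenna transmitters. In Section 7 we prove that the exact worst-case number is $\min(|\mathcal S_1|,|\mathcal S_2|)+1$. We also find it for any numbers of transmitters and antennas.

The capacity region of an arbitrary channel remains open. We prove sharpness for (5), but do not claim it for the refinement (4).

## 3. An outer bound

Fix a genie and write $P_t(a,b,g,y)=P_t(a,b,y)p(g|a,b)$.

**Proposition 7.** *For every $R\in\mathscr C$ there is a law*
$$p(u)p(t_1|u)p(t_2|u)\,P_t(a,b,g,y)\,p(v|t,a)\tag{6}$$
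*meeting the cost constraints such that, with $\delta=I(V;A|T,B,Y)$,*
$$
\begin{aligned}
R_1&\le I_1+I(V;G,S_2|T,B)-\delta,\\
R_2&\le I_2+I(V;G,S_1|T,B)-\delta,\\
R_1+R_2&\le I_{12}+I(V;G|T,B)-\delta,\\
R_0+R_1+R_2&\le I_0-\delta .
\end{aligned}\tag{7}
$$

A sum-rate penalty of this form appears in [11] for a strictly causal common state. Auxiliaries built from past states and future outputs are familiar from state communication [12]. The point of (7) is that the same $V$ controls both the penalty and every possible gain over (1).

*Proof.* Fix a code of length $n$, and generate $G_i$ memorylessly from $(A_i,B_i)$. At time $i$, encoder $k$ applies a strategy $T_{ki}$ determined by $(W_0,W_k,S_k^{i-1})$. Write $T_i=(T_{1i},T_{2i})$ for this pair. The joint law is
$$p(w)\prod_{i=1}^nP_{t_i}(a_i,b_i,g_i,y_i),\qquad t_i=t_i(w,a^{i-1}).$$
Put $Z_i=(B_i,G_i,Y_i)$. The factorization gives two facts.

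* **(F1)** Given $W$ and all variables before time $i$, the pair $(A_i,Z_i)$ has law $P_{T_i}$. In particular, the triples $(A_i,B_i,G_i)$ are i.i.d. and independent of $W$, and the $i$th triple is independent of $T_i$.
* **(F2)** Given $(W,A^n)$, the $Z_i$ are independent, and the law of $Z_i$ depends only on $(T_i,A_i)$.

Define
$$U_i=(W_0,B^{i-1},G^{i-1}),\qquad V_i=(W,A^{i-1},B_{i+1}^n,Y_{i+1}^n).$$
The variable $V_i$ determines $T_i$. By (F2), we have the Markov chains
$$V_i-(T_i,A_i)-Z_i,\qquad Z^{i-1}-(W,A^{i-1})-(A_i^n,Z_i^n).\tag{8}$$
By the genie property, $(W_1,S_1^{i-1})$ and $(W_2,S_2^{i-1})$ are independent given $U_i$. Hence $T_{1i}$ and $T_{2i}$ are independent given $U_i$.

**Step 1: the output entropy given all messages.** By (F1),
$$H(A^n,B^n,Y^n|W)=\sum_iH(A_i,B_i,Y_i|T_i),\qquad H(B^n|W)=\sum_iH(B_i|T_i).$$
Therefore
$$H(A^n,Y^n|W,B^n)=\sum_i\big[H(Y_i|T_i,B_i)+H(A_i|T_i,B_i,Y_i)\big].$$
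The chain rule and the second chain in (8) give
$$H(A^n|W,B^n,Y^n)=\sum_iH(A_i|V_i,B_i,Y_i).$$
Subtracting yields the identity
$$H(Y^n|W,B^n)=\sum_i\big[H(Y_i|T_i,B_i)+I(V_i;A_i|T_i,B_i,Y_i)\big].\tag{9}$$

**Step 2: the output entropy given some messages.** Let $M$ be a subtuple of $W$. Let $D$ be one of $G$, $(G,S_1)$ or $(G,S_2)$. Expand backwards in time:
$$H(Y^n|M,B^n)=\sum_iH(Y_i|Y_{i+1}^n,D^{i-1},M,B^n)+\sum_iI(D^{i-1};Y_i|Y_{i+1}^n,M,B^n).$$
By the Csiszár sum identity [13, Section 2.3], the last sum equals
$$\sum_iI(D_i;Y_{i+1}^n|D^{i-1},M,B^n).$$
By (F1), its $i$th term is
$$
\begin{aligned}
H(D_i|T_i,B_i)-H(D_i|D^{i-1},M,B^n,Y_{i+1}^n)
&\le H(D_i|T_i,B_i)-H(D_i|V_i,B_i,Z^{i-1})\\
&=I(V_i;D_i|T_i,B_i).
\end{aligned}
$$
The inequality adds conditioning. The equality uses the second chain in (8). Thus
$$H(Y^n|M,B^n)\le\sum_i\big[H(Y_i|M,D^{i-1},B^i)+I(V_i;D_i|T_i,B_i)\big].\tag{10}$$

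**Step 3: the rate bounds.** Along a sequence of reliable codes, Fano's inequality bounds $n$ times the total rate of the messages outside $M$ by
$$H(Y^n|M,B^n)-H(Y^n|W,B^n)+o(n).$$
Apply (9) and (10) with the following choices.

| Rate | $M$ | $D$ | $(M,D^{i-1},B^i)$ determines |
|---|---|---|---|
| $R_1$ | $(W_0,W_2)$ | $(G,S_2)$ | $(U_i,T_{2i},B_i)$ |
| $R_2$ | $(W_0,W_1)$ | $(G,S_1)$ | $(U_i,T_{1i},B_i)$ |
| $R_1+R_2$ | $W_0$ | $G$ | $(U_i,B_i)$ |

For the total rate, take $M$ empty and use $H(Y^n|B^n)\le\sum_iH(Y_i|B_i)$ in place of (10). By (F1), $H(Y_i|T_i,B_i)=H(Y_i|T_i,U_i,B_i)$. We obtain the time averages of the four inequalities (7), up to $o(1)$.

Let $J$ be an independent uniform time index. Set $U=(J,U_J)$ and $V=(J,V_J)$, and evaluate the other variables at time $J$. Given $T$, the tuple $(A,B,G,Y)$ is independent of $J$. Hence each term of (7) equals its time average, except that $I_0$ may be larger. The cost constraints hold. No term involves both $U$ and $V$, so by the first chain in (8) we may take the joint law to have the form (6).

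Finally, the support lemma [13, Appendix C] bounds the auxiliary alphabets independently of $n$. For $U$, preserve the law of $T$ and $I_1,I_2,I_{12}$. For $V$, work separately for each value of $T$, and preserve the law of $A$ and the four terms containing $V$. Compactness now removes the $o(1)$. ∎

## 4. Proof of Theorem 1

We first reduce to ordered weights. By (1), moving rate from $R_1$ or $R_2$ to $R_0$ preserves membership in $\mathscr S$. Replacing each $\mu_k$ by $\max(\mu_k,\mu_0)$ therefore leaves $h_{\mathscr S}$ unchanged. It also leaves (4) unchanged and cannot decrease $h_{\mathscr C}$. By symmetry, we may assume
$$\mu_1\ge\mu_2\ge\mu_0,$$
so that $m=\mu_1$ and $m'=\mu_2$.

Let $R\in\mathscr C$, and take the law given by Proposition 7. Write
$$\mu\cdot R=\mu_0(R_0+R_1+R_2)+(\mu_2-\mu_0)(R_1+R_2)+(\mu_1-\mu_2)R_1 .$$
The point
$$R^\circ=(I_0-I_{12},\ I_1,\ I_{12}-I_1)\tag{11}$$
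belongs to $\mathscr S$. Indeed, $I_0-I_{12}=I(U;Y|B)\ge0$. Also $I_{12}-I_1=I(T_2;Y|U,B)\in[0,I_2]$, because $T_1$ and $T_2$ are independent given $(U,B)$. Now (7) gives
$$\mu\cdot R\le\mu\cdot R^\circ+(\mu_2-\mu_0)I(V;G|T,B)+(\mu_1-\mu_2)I(V;G,S_2|T,B)-\mu_1\delta.\tag{12}$$

Put $\Gamma=I(V;A|T,B)$. Given $T=t$, the variable $V$ is generated from $A$ alone. By (3), data processing and (2), respectively,
$$I(V;G|T,B)\le\gamma\Gamma,\qquad I(V;G,S_2|T,B)\le\Gamma,\qquad \delta=\Gamma-I(V;Y|T,B)\ge(1-\eta)\Gamma .$$
Substituting into (12),
$$\mu\cdot R\le h_{\mathscr S}(\mu)+\big[\eta\mu_1-\gamma\mu_0-(1-\gamma)\mu_2\big]\Gamma .$$
Under (4) the bracket is nonpositive. Since $\mathscr S\subseteq\mathscr C$, the support functions agree at $\mu$. Condition (5) implies (4), because $m'\ge\mu_0$ and $\eta\le1$. ∎

If $S_2$ is constant, take $G$ constant. Both gain terms in (12) then vanish, which recovers the fourth row of the table in Section 1.

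## 5. Proofs of the consequences

**Proof of Lemma 3.** (1) The conditional law of $Y$ given $(A,B)$ dominates $\alpha\nu$ for a fixed probability law $\nu$. We can therefore generate $Y$ using a coin $E$, independent of $(V,A,B)$, that with probability $\alpha$ selects an independent sample from $\nu$. Then
$$I(V;Y|B)\le I(V;Y|B,E)\le(1-\alpha)I(V;A|B).$$

(2) Let $G=*$ with probability $(\min\rho)/\rho(A,B)$, and let $G=A$ otherwise. Given $G=*$ and $B=b$, the law of $A$ is $p(s_1|b)p(s_2|b)$. Given any other value of $G$, the variable $A$ is deterministic. So $G$ is a genie. Since $p(*|a,b)\ge\sigma$, the argument in (1) gives $\gamma\le1-\sigma$.

(3) Ahlswede and Gács [14] proved that a finite joint law with connected support has a constant $c<1$ such that $D(Q_Y\|P_Y)\le c\,D(Q_A\|P_A)$ for all input laws $Q_A$. Here $Q_Y$ is the image of $Q_A$ under $P_{Y|A}$. Apply this to $P_t(a,y|b)$ with $Q_A=p(\cdot|v,b)$, and average. There are finitely many pairs $(t,b)$, so $\eta<1$. ∎

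Part (3) covers the example $Y=X_1+X_2+S$ of [1, Section IV-A] whenever both state observations are noisy. Given $A$, the output takes both values $j$ and $j+1$, where $j=t_1(S_1)+t_2(S_2)$ ranges over an interval of integers.

**Proof of Corollary 4.** When $\eta<1$, the cone (5) contains a neighbourhood of $(1,1,1)$. The two support functions therefore have the same subdifferential at that point. For a compact convex set, this subdifferential is the face maximizing $R_0+R_1+R_2$. So the faces coincide.

A point of this face requires a law with $I_0=C_0$. It then satisfies $R_0\ge I_0-I_{12}=I(U;Y|B)$. The point (11) attains equality. ∎

The hypothesis $\eta<1$ cannot be dropped, as an example in the spirit of [3] shows. Let $S_2=S$ have full support on $\mathbb Z_3$ and entropy below one bit. Let $S_1$ and $B$ be constant, and let $Y=(X_1+S,X_2)$ with $X_1\in\mathbb Z_3$ and $X_2$ binary. Then $C_0\le\log6-H(S)$. Encoder 2 can describe the previous block of states, which achieves $(0,\log3,1-H(S))$. Shannon strategies give only $R_1\le\log3-\min_{t_2}H(S|t_2(S))<\log3$.

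**Proof of Corollary 5.** If $\mu_1=\mu_2$, then $m'=m$, and $1-\gamma\ge\eta$ implies (4). At $\mu=(0,1,1)$ the common value is $\max I_{12}$. Without costs, a constant $U$ attains this maximum. ∎

**Proof of Corollary 6.** We first show that
$$h_{\mathscr S}(\lambda_1,1,\lambda_1)\le C_1.\tag{13}$$
Write $\tilde Y=(B,Y)$, and recall that $B$ is independent of $(U,T)$. For $R\in\mathscr S$,
$$R_1+\lambda_1(R_0+R_2)\le(1-\lambda_1)I_1+\lambda_1I_0=I(T_1;\tilde Y|T_2,U)+\lambda_1I(T_2,U;\tilde Y).$$
The right side is at most the average over $(t_2,u)$ of
$$I(T_1;\tilde Y|T_2=t_2,U=u)+\lambda_1D(P_{\tilde Y|t_2,u}\|Q_1).\tag{14}$$
If $t_2=t_2^*$, then $\lambda_1\le1$ bounds (14) by $\sum_{t_1}p(t_1|u)D(K_{(t_1,t_2^*)}\|Q_1)$. This is at most $C_1$ by the optimality conditions for channel capacity. If $t_2\ne t_2^*$, convexity of divergence bounds (14) by $C_1'+\lambda_1\max_tD(K_t\|Q_1)=C_1$. This proves (13).

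As in Section 4, it suffices to treat $1=\mu_1\ge\mu_2\ge\mu_0$. If $\mu_2\ge\lambda_1$, then (4) holds. Otherwise $\mu\le(\lambda_1,1,\lambda_1)$ coordinatewise, and the latter weight satisfies (5). Hence
$$h_{\mathscr C}(\mu)\le h_{\mathscr C}(\lambda_1,1,\lambda_1)=h_{\mathscr S}(\lambda_1,1,\lambda_1)\le C_1\le h_{\mathscr S}(\mu).$$
Thus $\mathscr C=\mathscr S$.

For (1), erase the output with probability $1-\varepsilon$, where $\varepsilon>0$. This multiplies the capacities and divergences defining $\lambda_k$ by $\varepsilon$, so $\lambda_k$ is unchanged. Lemma 3 gives $\eta\le\varepsilon$ and $1-\gamma\ge\sigma$. The case $\varepsilon=0$ is trivial.

For (2), consider the sufficient conditions
$$C_1'<C_1,\qquad C_2'<C_2,\qquad 1-\alpha<\sigma\min(\lambda_1,\lambda_2).$$
They are open among strictly positive laws, because capacity and the unique capacity-achieving output law depend continuously on the channel.

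To see that they can hold, take any strictly positive state law and binary inputs. Let $Y$ be a bit equal to 1 with probability $3/4$ if $x_1=x_2=0$, and with probability $1/4$ otherwise. The strategy $t_2\equiv0$ lets user 1 reach both endpoints of $[1/4,3/4]$. Every other $t_2$ confines $P_t(Y=1|b)$ to a strictly smaller subinterval for each $b$. So $C_1'<C_1$, and likewise $C_2'<C_2$. Sufficient erasure gives the third condition. ∎

## 6. Proof of Theorem 2

By symmetry, assume $\mu_1\ge\mu_2$, so that $\mu_0<\lambda\mu_1$. Logarithms are base 2. We use the idea of [3] that past states can be sent as a common message.

**The channel.** Let $S_1=S_2=S$ be a uniform bit. There is no receiver state information and no cost constraint. The inputs are $(x_k,c_k)\in\mathbb Z_q\times\mathbb Z_2$.

Fix a small $\beta>0$ and define noise $N=(N',N'')\in\mathbb Z_q\times\mathbb Z_2$ as follows.

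* If $S=1$, then $N$ is uniform.
* If $S=0$, then $N'=0$ and $\Pr(N''=0)=\frac12+\beta$.

If $c_1=c_2=c$, the output is $(x_1+x_2,c)+N$. If $c_1\ne c_2$, the output is uniform and independent of $S$. Finally, the output is independently erased with probability $1-\lambda$. Lemma 3 gives $\eta\le\lambda$.

Put
$$r=\log q-H(N'|N''),\qquad \kappa=1-H(N'')>0,$$
$$g=I(S;N'|N''),\qquad e=D(P_{N''+1}\|P_{N''}).$$
As $\beta\to0$, we have $e\to0$, $r\to\log q-H(N')>0$ and $g\to I(S;N')$. Moreover $I(S;N')\to1$ as $q\to\infty$. Choose $q$, and then $\beta$, so that
$$\lambda g\mu_1>\mu_0,\qquad 2e\le r.\tag{15}$$

**Shannon strategies.** When $S=1$, the output does not depend on the inputs. A strategy therefore matters only through its value at $S=0$. Erasure multiplies all the informations in (1) by $\lambda$, so we compute before erasure.

The divergence of a channel row from the uniform law is $r+\kappa$ if $c_1=c_2$, and $0$ otherwise. Hence $I_0\le\lambda(r+\kappa)$.

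To bound $I_{12}$, condition on $U=u$, so that the inputs are independent. Let $\pi_c=\Pr(c_1=c_2=c)$ and $\pi_*=\Pr(c_1\ne c_2)$. By symmetry, assume $\pi_1\le\pi_0$. Independence gives $\pi_*\ge2\sqrt{\pi_0\pi_1}\ge\pi_1$.

Use the reference output law $Q=\mathrm{Unif}(\mathbb Z_q)\times P_{N''}$. The divergence of a row from $Q$ is $r$ if $c_1=c_2=0$, and $r+e$ if $c_1=c_2=1$. If $c_1\ne c_2$, it is at most $e$, because the uniform law is the midpoint of $Q$ and its shift by $(0,1)$. The mutual information is therefore at most
$$r(1-\pi_*)+e(\pi_1+\pi_*)\le r-\pi_*(r-2e)\le r .$$
Thus $I_{12}\le\lambda r$. Since $\mu\cdot R\le\mu_0(R_0+R_1+R_2)+(\mu_1-\mu_0)(R_1+R_2)$, we obtain
$$h_{\mathscr S}(\mu)\le\lambda(\mu_0\kappa+\mu_1r).\tag{16}$$

**A better code.** Take $U=c_1=c_2$ uniform, $x_1$ independent and uniform, and $x_2=0$. By (1), the triple $(\lambda\kappa,\lambda r,0)$ is achievable.

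If the receiver also knows $S$, the same inputs achieve $(\lambda\kappa,\lambda(r+g),0)$. Indeed,
$$I(X_1;Y|U,S)=\lambda\big(\log q-H(N'|N'',S)\big)=\lambda(r+g),\qquad I(U;Y|S)\ge\lambda\kappa .$$

Choose an integer $L$ with $L\lambda\kappa>1$. For the first $n$ channel uses, use a code designed for the informed receiver. For the next $Ln$ uses, use a code for the uninformed receiver. Let $n$ bits of its common message be the states of the first phase. These bits are uniform, independent of the messages and later states, and known to both encoders.

The receiver decodes the second phase, learns the earlier states, and then decodes the first phase. Hence
$$\Big(\lambda\kappa-\frac1{L+1},\ \ \lambda r+\frac{\lambda g}{L+1},\ \ 0\Big)\in\mathscr C .$$
Its weighted rate exceeds the right side of (16) by $(\lambda g\mu_1-\mu_0)/(L+1)$. This is positive by (15). ∎

## 7. The exact number of Gaussian streams

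Consider the fading channel of [1, Sections III-A and III-E]. There are $K$ transmitters. Transmitter $k$ has $N_k$ antennas and observes a function $S_k$ of the fading matrix $\Phi$, taking $n_k$ values. The receiver has $M$ antennas and knows $\Phi$. In this section $S=(S_1,\dots,S_K)$.

By [1, Theorem 3 and Section III-E], the common-message capacity is
$$\max\ \mathbb E\log\det\big(I+\Phi\,\Sigma(S)\,\Phi^\dagger\big),\qquad \Sigma(s)=\big[F_j(s_j)^\dagger F_k(s_k)\big]_{j,k}.\tag{17}$$
The maximum is over precoders $F_k(s_k)\in\mathbb C^{d'\times N_k}$ with $\mathbb E\|F_k(S_k)\|_F^2\le P_k$. The number of streams $d'$ may be taken to be $d=\sum_kN_kn_k$.

For two single-antenna transmitters, [1, Propositions 4 and 5] show that $d-1$ streams suffice and that three can be necessary. Sharper bounds are left open there.

**Theorem 8.** *Let $\ell=\max_kN_k(n_k-1)$. Then $d-\ell$ streams always suffice in (17). For every $K$, $(N_k)$, $(n_k)$ and $M\ge1$, there are a fading law, quantizers and positive powers for which fewer streams do not suffice.*

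For two single-antenna transmitters, $d-\ell=\min(n_1,n_2)+1$. The proof adapts the clique-sum and stress-matrix arguments used for positive semidefinite completion by Laurent and Varvitsiotis [15]. The idea of designing a channel around a prescribed covariance is from [1].

*Proof.* **Sufficiency.** Choose $k$ attaining $\ell$. Let $E$ be the span of the columns of all precoders of the other transmitters, and let $\Pi$ be the orthogonal projection onto $E$. Then $\dim E\le d-N_kn_k$.

Work in $E\oplus\mathbb C^{N_k}$. Pad the other precoders with zeros, and replace each $F_k(s_k)$ by
$$\begin{bmatrix}\Pi F_k(s_k)\\ \big(F_k(s_k)^\dagger(I-\Pi)F_k(s_k)\big)^{1/2}\end{bmatrix}.$$
Every $\Sigma(s)$ is unchanged, and the dimension is at most $d-\ell$. Since all covariances are preserved, the same bound applies to the common streams throughout the region of [1, Theorem 4].

**A covariance family that forces $d-\ell$ streams.** For each $k$, choose an $\ell\times N_k(n_k-1)$ matrix $J_k$ with orthonormal columns. Append $N_k$ zero columns to obtain $L_k=[J_k\ \ 0]$. Put $L=[L_1\ \cdots\ L_K]$, which has rank $\ell$.

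Let $Q^\circ$ be the orthogonal projection onto $\ker L$, so that $\operatorname{rank}Q^\circ=d-\ell$. Index its blocks by the pairs $(k,s_k)$. Let $\Sigma^\circ(s)$ be its principal submatrix on the blocks $(1,s_1),\dots,(K,s_K)$. Then $0\preceq\Sigma^\circ(s)\preceq I$, and any factorization of $Q^\circ$ as a Gram matrix gives precoders realizing $\Sigma^\circ$.

Let $Q$ be the $d\times d$ Gram matrix of any precoders realizing every $\Sigma^\circ(s)$. Then
$$Q-Q^\circ=\operatorname{diag}(X_1,\dots,X_K),$$
where each $X_k$ is Hermitian and its $N_k\times N_k$ diagonal blocks vanish. Since $L_k^\dagger L_k$ is diagonal,
$$\operatorname{tr}(LQL^\dagger)=\sum_k\operatorname{tr}(L_k^\dagger L_kX_k)=0 .$$
As $Q\succeq0$, this gives $LQ=0$, and so $L_kX_k=0$ for every $k$.

Thus the first $n_k-1$ block rows of $X_k$ vanish. So do the corresponding block columns, because $X_k$ is Hermitian. The only remaining block is diagonal, so $X_k=0$. Hence $Q=Q^\circ$, and $d'\ge d-\ell$.

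**A channel for which this family is the unique optimum.** Let $S$ be uniform on the product of the alphabets. Set $P_k=\mathbb E\operatorname{tr}\Sigma^\circ_{kk}(S)$. This is positive, because the $(k,n_k)$ diagonal block of $Q^\circ$ is the identity.

Let $N=\sum_kN_k$. Let $z$ be independent of $S$ and uniform on the sphere of radius $1/2$ in $\mathbb C^N$. Put
$$h=\frac{\omega z}{\sqrt{1-z^\dagger\Sigma^\circ(S)z}} .$$
Here the unit scalar $\omega$ is chosen so that $\arg h_1=\theta_S$, for fixed distinct angles $\theta_s$. Thus $S$ is almost surely a function of $h$. Let $\Phi$ have first row $h^\dagger$ and all other rows zero.

For every feasible $\Sigma$,
$$
\mathbb E\ln\frac{1+h^\dagger\Sigma(S)h}{1+h^\dagger\Sigma^\circ(S)h}
=\mathbb E\ln\Big(1+z^\dagger\big(\Sigma(S)-\Sigma^\circ(S)\big)z\Big)
\le\frac{\mathbb E\operatorname{tr}\big(\Sigma(S)-\Sigma^\circ(S)\big)}{4N}\le0 .
$$
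We used $\ln(1+x)\le x$, the identity $\mathbb E zz^\dagger=I/(4N)$, and the power constraints. Equality forces $z^\dagger(\Sigma(s)-\Sigma^\circ(s))z=0$ for every $s$ and almost every $z$, and hence $\Sigma=\Sigma^\circ$. Every optimal family of precoders therefore uses at least $d-\ell$ streams. ∎

## References

1. L. Miretti, M. Kobayashi, D. Gesbert and P. de Kerret, "Cooperative multiple-access channels with distributed state information," *IEEE Trans. Inf. Theory*, 2021. arXiv:1911.07899.
2. D. Slepian and J. K. Wolf, "A coding theorem for multiple access channels with correlated sources," *Bell Syst. Tech. J.* 52, 1973.
3. A. Lapidoth and Y. Steinberg, "The multiple-access channel with causal side information: Common state" and "The multiple-access channel with causal side information: Double state," *IEEE Trans. Inf. Theory* 59, 2013.
4. G. Como and S. Yüksel, "On the capacity of memoryless finite-state multiple-access channels with asymmetric state information at the encoders," *IEEE Trans. Inf. Theory* 57, 2011.
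5. S. A. Jafar, "Capacity with causal and noncausal side information: A unified view," *IEEE Trans. Inf. Theory* 52, 2006.
6. N. Şen, F. Alajaji, S. Yüksel and G. Como, "Memoryless multiple access channel with asymmetric noisy state information at the encoders," *IEEE Trans. Inf. Theory* 59, 2013. arXiv:1201.4109.
7. A. Somekh-Baruch, S. Shamai and S. Verdú, "Cooperative multiple-access encoding with states available at one transmitter," *IEEE Trans. Inf. Theory* 54, 2008.
8. M. Li, O. Simeone and A. Yener, "Multiple access channels with states causally known at transmitters," *IEEE Trans. Inf. Theory* 59, 2013.
9. Y. Yao and S. A. Jafar, "Unlocking exponential and unbounded robust gains in Shannon capacity of classical multiple access channels with causal CSIT via quantum entanglement assistance," arXiv:2606.05412, 2026.
10. A. Lapidoth and B. Ni, "Rates and nearly-lossless state over a multi-access channel with causal state information," arXiv:2610.41860, 2026.
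11. A. Zaidi and S. Shamai, "On cooperative multiple access channels with delayed CSI at transmitters," arXiv:1409.0454, 2014.
12. C. Choudhuri, Y.-H. Kim and U. Mitra, "Causal state communication," *IEEE Trans. Inf. Theory* 59, 2013.
13. A. El Gamal and Y.-H. Kim, *Network Information Theory*, Cambridge University Press, 2011.
14. R. Ahlswede and P. Gács, "Spreading of sets in product spaces and hypercontraction of the Markov operator," *Ann. Probab.* 4, 1976.
15. M. Laurent and A. Varvitsiotis, "A new graph parameter related to bounded rank positive semidefinite matrix completions," arXiv:1204.0734, and "Positive semidefinite matrix completion, universal rigidity and the strong Arnold property," arXiv:1301.6616.
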